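\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\pd}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\B}{\mathcal B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sr}{\mathsf r}
\newcommand{\st}{\mathsf t}
\newcommand{\sg}{\mathsf g}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Carleman estimates under general boundary conditions]{Carleman estimates with sharp trace norms\\ for wave operators with critically singular potentials\\ under general boundary conditions}
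\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Carleman estimates for wave operators with a potential $\ka(1-\ka)y^{-2}$, where $y$ is the distance to the boundary. They hold for every strongly pseudoconvex weight, on every Lorentzian manifold with timelike boundary, and for $-\frac12<\ka\le\frac12$. No boundary condition is imposed on the observed part of the boundary, while the unobserved part may carry a Dirichlet, Neumann, or Robin condition. The Sobolev orders of both weighted traces are optimal, and so is the lower bound on $\ka$. The proof corrects the weight in a boundary layer whose width depends on the frequency. As an application, we obtain observability from part of the boundary of any smooth bounded domain, for all three boundary conditions and with bounded time-dependent lower-order terms.
\end{abstract}

\maketitle

\section{Introduction}

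The purpose of this paper is to establish Carleman estimates, under general boundary conditions, for the operator
\begin{equation}\label{operator}
\Box_\ka:=\Box+\frac{\ka(1-\ka)}{y^2},\qquad \Box:=-\pd_{tt}+\Delta .
\end{equation}
Here $y$ is the distance to the boundary of a smooth bounded domain $\Omega\subset\R^n$, $n\ge1$. Since $\ka$ and $1-\ka$ give the same operator, we take $\ka\le\frac12$.

Enciso, Shao, and Vergara \cite{ESV} found the first Carleman estimate for \eqref{operator} that bounds the natural energy by the natural boundary data. It applies when $\Omega$ is a ball, $n\ne2$, $-\frac12<\ka<0$, the Dirichlet trace vanishes, and the whole boundary is observed. We prove an estimate that needs none of these five restrictions.

\subsection{Background}

Write $M:=\R\times\bar\Omega$ and $\Gamma:=\pd M$. Let $g$ be the Minkowski metric and $\nu$ the outer normal. Fix a smooth function $\rho$ on $M$, positive in the interior, with $\rho=y+O(y^2)$. Following \cite{War}, we use the twisted operators
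\[
Du:=\rho^\ka\nabla(\rho^{-\ka}u),\qquad \Box_\rho u:=\rho^{-\ka}\operatorname{div}_g(\rho^\ka Du).
\]
If $\ka\ne0$ and $\rho=y-(2\ka)^{-1}y^2\Box y$ near $\Gamma$, then $\Box_\rho-\Box_\ka$ is a bounded potential, which does not affect Carleman estimates. Taking $\rho=y$ near $\Gamma$ gives the twisted operator of \cite{ESV}. Our results thus cover both operators.

Solutions behave like combinations of $y^\ka$ and $y^{1-\ka}$. The two branches are measured by the traces
\[
\mc D_\ka u:=\rho^{-\ka}u|_\Gamma,\qquad \mc N_\ka u:=\rho^{2\ka}\pd_y(\rho^{-\ka}u)|_\Gamma .
\]
For $|\ka|<\frac12$ both branches have finite twisted energy, and one may impose
\begin{equation}\label{BC}
\mc D_\ka u=0\quad\text{(Dirichlet)}\qquad\text{or}\qquad \mc N_\ka u=\theta\,\mc D_\ka u\quad\text{(Robin)},
\end{equation}
with $\theta$ smooth and real. The Neumann condition is $\theta=0$. For $\ka=\frac12$, finite energy forces $\mc N_\ka u=0$, and \eqref{BC} will always mean this condition.

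\subsection{Some Existing Results}

Well-posedness under \eqref{BC} was studied by Warnick \cite{War}. In one dimension, Gueye \cite{Gue} obtained observability in fractional Sobolev spaces by spectral methods. For related time-independent degenerate operators in higher dimensions, see \cite{HKT}. Carleman estimates near an anti-de Sitter boundary, aimed at unique continuation, appear in \cite{HS}.

Two recent works are closest to ours. Jena and Shao \cite{JS} extended the results of \cite{ESV} to all dimensions and to $C^4$ domains with a convex foliation. They assume $-\frac12<\ka<0$, the Dirichlet condition, and observation of the whole boundary for a long time. Wei \cite{Wei} used Ingham inequalities to find the sharp observation time on the ball, for every $\ka<0$, in the Dirichlet problem without lower-order terms. He also showed that observation of $\mc N_\ka u$ in $L^2$ fails for $0<\ka<\frac12$. We know of no earlier global Carleman estimate for \eqref{operator} that allows a Neumann or Robin condition when $\ka\neq0$. For the regular case $\ka=0$, see \cite{Tat1,LTZ}.

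\subsection{The Carleman Estimates}

A smooth real function $\ph$ is \emph{strongly pseudoconvex} at a point if
\begin{equation}\label{pc}
\nabla^2\ph(\xi,\xi)+\tau^2\nabla^2\ph(\nabla\ph,\nabla\ph)>0
\end{equation}
for all real $(\xi,\tau)\neq0$ with $g(\xi,\nabla\ph)=0$ and $g(\xi,\xi)=\tau^2g(\nabla\ph,\nabla\ph)$. This is the usual hypothesis for interior estimates for $\Box$; see \cite[Chapter 28]{Hor}.

Given $\la\ge1$, let $\|\cdot\|_{(s)}$ be the norm on $\Gamma$ defined, in fixed local coordinates, by the Fourier multiplier
\[
(\la+|\xi|)^s\quad\text{if }s\ge0,\qquad (\la+|\xi|^{2/3})^s\quad\text{if }s<0 .
\]
It has Sobolev order $\max\{s,\frac23s\}$. Lengths of gradients are measured with an auxiliary Riemannian metric.

\begin{theorem}\label{T.main}
Let $-\frac12<\ka\le\frac12$, and let $\ph$ be strongly pseudoconvex on a compact set $\mc K\subset M$. Fix a compact set $\Gamma_0\subset\Gamma$ containing $\mc K\cap\Gamma\cap\{\pd_\nu\ph\ge0\}$, a function $\chi\in C_c^\infty(\Gamma)$ equal to $1$ near $\Gamma_0$, and one of the conditions \eqref{BC}. Assume:
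\begin{enumerate}[i)]
\item $u$ is supported in $\mc K$, and $u,Du,\Box_\rho u\in L^2(M)$.
\item $u$ satisfies the chosen boundary condition on $\Gamma\setminus\Gamma_0$.
\end{enumerate}
Then, for $\la\ge\la_0$,
\begin{multline}\label{Carleman}
\int_Me^{2\la\ph}\big(\la|Du|^2+\la^3|u|^2\big)\le C\int_Me^{2\la\ph}|\Box_\rho u|^2\\
+C\la\|\chi e^{\la\ph}\mc D_\ka u\|_{(1-\ka)}^2+C\la\|\chi e^{\la\ph}\mc N_\ka u\|_{(\ka)}^2,
\end{multline}
where $\la_0$ and $C$ are independent of $u$.
\end{theorem}

The same statement holds for time-dependent metrics and moving boundaries; see Theorem \ref{T.general}.

\begin{remark}
If $\Gamma_0\supset\mc K\cap\Gamma$, there is no boundary condition at all. If $\mc D_\ka u=0$ and $\ka<0$, the boundary terms are at most $C\la^{1+2\ka}\int_\Gamma e^{2\la\ph}|\chi\mc N_\ka u|^2$. The corresponding term in \cite{ESV} has the factor $\la$ and involves the whole boundary. The assumption of boundary admissibility made in \cite{ESV,JS} is not needed.
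\end{remark}

\begin{remark}
For $n\ge2$, the Sobolev orders of the trace norms cannot be lowered, even on a ball. The estimate is false for $\ka\le-\frac12$. Both facts are proved in Proposition \ref{P.sharp}.
\end{remark}

\subsection{Ideas of the Proof}

We split $u$ into packets, localized in the tangential position and frequency. For a packet of frequency $\La$, the singularity matters only in a thin layer at $\Gamma$. At high frequencies its width is $\La^{-2/3}$, the scale familiar from glancing waves and from trace regularity \cite{Tat2}. As in \cite{ESV}, we rely on twisted derivatives, a Morawetz-type identity, and Hardy's inequality.

Where the boundary is observed, the errors in the layer are bounded by the two traces through a Bessel equation. Where it is not, errors survive only at rays that graze a concave part of $\Gamma$. We show that the packet cannot concentrate there. A Gaussian transform of Bargmann type reduces this to a Schr\"odinger equation on the half-line with a constant force, whose solutions accelerate away from the boundary.

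\subsection{The Carleman Weight}

The weights of \cite{ESV,JS} contain the singular term $y^{1+2\ka}$, whose pseudoconvexity depends on the convexity of $\pd\Omega$. Our estimate concerns a different class of weights, which are smooth up to $\Gamma$. In the proof we add to $\la\ph$ a correction, depending on the packet, that makes its normal derivative vanish on $\Gamma$. The correction is bounded, so it disappears from the final inequality.

\subsection{Observability}

Let $\rho$ and $\theta$ be independent of time, and set
\[
E_1[u](t):=\int_{\{t\}\times\Omega}\big(|Du|^2+|u|^2\big).
\]

\begin{theorem}\label{T.obs}
Let $-\frac12<\ka\le\frac12$, $x_*\in\R^n$, and $T>\max_{\bar\Omega}|x-x_*|$. Let $\omega\subset\pd\Omega$ be an open set containing $\{(x-x_*)\cdot\nu\ge0\}$. Consider finite-energy solutions of
\begin{equation}\label{wave}
\Box_\rho u=X\cdot Du+Vu\quad\text{in }(-T,T)\times\Omega,
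\end{equation}
with $X(t,x)$ and $V(t,x)$ bounded. Then:
\begin{enumerate}[i)]
\item Under a Neumann or Robin condition,
\[
E_1[u](0)\lesssim\|\mc D_\ka u\|^2_{H^{1-\ka}((-T,T)\times\omega)}.
\]
\item Under the Dirichlet condition, where it suffices that $X$ and $yV$ be bounded,
\[
E_1[u](0)\lesssim\|\mc N_\ka u\|^2_{H^{\max\{\ka,2\ka/3\}}((-T,T)\times\omega)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The time and the region are those of the classical multiplier method for $\Box$. On the unit ball every $T>1$ is allowed, and finite speed of propagation rules out $T<1$.
\end{remark}

\subsection{Outline of the Paper}

Section \ref{S.prelim} fixes the local setting and proves two model estimates. Section \ref{S.mult} contains the multiplier inequality. The Carleman estimate is proved in Section \ref{S.Carl}. Observability and sharpness are treated in Section \ref{S.obs}.

\section{Preliminaries}\label{S.prelim}

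Until the end of Section \ref{S.Carl}, $(M,g)$ is any smooth Lorentzian manifold of dimension $1+n$ with timelike boundary $\Gamma$. We put
\[
a:=2\ka\in(-1,1],\qquad \sigma:=\ka(1-\ka),\qquad\text{so that}\quad 4|\sigma|<3 .
\]

\subsection{The Geometric Setting}

Near a point of $\Gamma$, take normal coordinates $(y,x)$, $x\in\R^n$, in which $g=dy^2+h_{ij}(y,x)dx^idx^j$. Time is now one of the variables $x$. Define
\[
d\mu:=y^a\,dy\,dx,\qquad \B:=\pd_y^2+\frac ay\pd_y,\qquad R(y):=\pd_ih^{ij}\pd_j,\qquad L:=\B+R(y).
\]
In one-dimensional statements, $d\mu=y^ady$. Unlabelled norms are those of $L^2(d\mu)$, or of $L^2(dx)$ for boundary functions.

If $w=\rho^{-\ka}u$, then $\rho^{-\ka}\Box_\rho u=Lw+O(|\pd w|)$. Moreover, the $L^2$-norms of $u$ and $Du$ are comparable to $\|w\|$ and $\|\pd w\|$. We write
\[
E(v):=\|v_y\|^2+\|\pd_xv\|^2+\la^2\|v\|^2,\qquad L_\Phi:=e^\Phi Le^{-\Phi},
\]
\[
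\ph_0:=\ph(0,x),\qquad \ph_1:=\pd_y\ph(0,x)=-\pd_\nu\ph,\qquad \sT:=h^{ij}(0,x)\,\pd_i\ph_0\,\pd_j .
\]

Finsler's lemma \cite{Fin} says that a real quadratic form which is positive on the nonzero zeros of another becomes positive definite after adding some multiple of the latter. Apply it to \eqref{pc} on the hyperplane $g(\xi,\nabla\ph)=0$. By compactness and continuity, there are constants $z_0\in\R$ and $c_0,C>0$ such that, near the given point,
\begin{multline}\label{Finsler}
\nabla^2\ph(\xi,\bar\xi)+\tau^2\nabla^2\ph(\nabla\ph,\nabla\ph)+z_0\big[g(\xi,\bar\xi)-\tau^2g(\nabla\ph,\nabla\ph)\big]\\
+C|g(\xi,\nabla\ph)|^2\ge c_0(|\xi|^2+\tau^2)
\end{multline}
for complex $\xi$ and real $\tau$. We fix a small compact set $[0,y_*]\times O$ inside this neighborhood. We extend $h$ and $\ph$ to all $x\in\R^n$, constant for large $x$.

\subsection{Boundary Asymptotics}

If $w,\pd w,Lw\in L^2(d\mu)$, then $\B w$ belongs to $L^2(y^ady;H^{-1})$. The traces $\sD=w|_{y=0}$ and $\sN=y^aw_y|_{y=0}$ therefore exist in $H^{-1}$, and
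\begin{equation}\label{Volterra}
y^aw_y=\sN+\int_0^ys^a\B w\,ds=\sN+O(y^{\frac{1+a}2}),\qquad w=\sD+\int_0^yw_y\,ds .
\end{equation}
When $a=1$, the condition $w_y\in L^2(d\mu)$ forces $\sN=0$. We also use the standard weighted Poincar\'e and trace inequalities
\begin{align}
\label{Poinc}\int_0^\ell|v|^2d\mu&\lesssim\ell^2\int_0^{2\ell}|v_y|^2d\mu+\int_\ell^{2\ell}|v|^2d\mu,\\
\label{trace}\ell^{a-2}|\sD|^2&\lesssim\int_0^\ell\big(\ell^{-1}|v_y|^2+\ell^{-3}|v|^2\big)d\mu\qquad(a<1).
\end{align}

\subsection{Two Model Estimates}

The first estimate will be used on the observed boundary.

\begin{lemma}\label{L.Bessel}
Let $r\in\R$ and $k:=(1+|r|)^{1/2}$. Suppose $(\B+r)v=f$ on $(0,2)$, with $v,v',f\in L^2(d\mu)$. For each $\eta>0$ there is $C_\eta$, independent of $r$, such that
\[
\int_0^1(|v'|^2+|v|^2)d\mu\le\eta\int_1^2|v|^2d\mu+C_\eta\mc X^2,\qquad \mc X^2:=\|f\|^2+k^{2-a}|\sD|^2+k^a|\sN|^2 .
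\]
\end{lemma}

\begin{proof}
Rescale $y$ by $k$ and apply Gr\"onwall's inequality to \eqref{Volterra}. For fixed $k_0\ge1$ and $y_1=\min\{1,k_0/k\}$, this gives
\[
k\int_0^{y_1}(|v'|^2+k^2|v|^2)d\mu+y_1^a(|v'|^2+k^2|v|^2)(y_1)\le C_{k_0}\mc X^2 .
\]
This settles any bounded range of $r$.

For large positive $r$, take $k_0=1$. The function $U=y^\ka v$ solves $U''+(r+\sigma y^{-2})U=y^\ka f$. Hence $e=(|U'|^2+r|U|^2)^{1/2}$ satisfies $e'\le y^\ka|f|+|\sigma|r^{-1/2}y^{-2}e$. It follows that $e\lesssim\mc X$ on $[y_1,1]$, where also $y^\ka(|v'|+|v|)\lesssim e$.

For large negative $r$, let $\zeta$ be a cutoff equal to $1$ near $0$ and to $0$ near $2$. Multiplying the equation by $\zeta^2\bar v$ gives
\[
\int\zeta^2(|v'|^2+|r||v|^2)d\mu\lesssim\mc X^2+\int|\zeta'|^2|v|^2d\mu .
\]
Use this twice, with nested cutoffs equal to $1$ on $[0,1]$. The claim follows with $C/|r|$ in place of $\eta$.
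\end{proof}

The second estimate will be used on the unobserved boundary. We call the normal variable $z$.

\begin{lemma}\label{L.Airy}
Let $c>0$, and consider either of the following cases:
\begin{enumerate}[i)]
\item $\mc H=\mathbb C$, $\mc Z=r\in\R$, and $p=0$.
\item $\mc H=L^2(\R_s)$, $\mc Z=i(s+\gamma\pd_s)$, and $0<\gamma<2pc$.
\end{enumerate}
Given $K_1,\eta>0$, there are $K_2>K_1$ and $C$, independent of $r$, such that
\begin{multline*}
\int_0^{K_1}|F|_{\mc H}^2d\mu\le\eta\int_0^{K_2}\big(e^{2pz}|F|_{\mc H}^2+(1+z)^{-3}|F_z|_{\mc H}^2\big)d\mu\\
+C\int_0^{K_2}|(\B+cz+\mc Z)F|_{\mc H}^2d\mu+C|\sN|_{\mc H}^2
\end{multline*}
whenever $F,F_z,\B F,\mc ZF\in L^2((0,K_2),d\mu;\mc H)$. The last term can be omitted if $a<1$ and $\sD=0$.
\end{lemma}

\begin{proof}
Suppose not. Taking $K_2=C=j\to\infty$, we get functions $F_j$ of unit norm on $(0,K_1)$ for which the first integral on the right is bounded. Moreover $(\B+cz+\mc Z)F_j\to0$, and either $\sN_j\to0$ or $\sD_j=0$.

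For $\zeta\in C_c^\infty(0,K_1)$, the averages $I_j=\int\zeta F_j\,d\mu$ are bounded in $\mc H$. By the equation, so are the $\mc ZI_j$. The $I_j$ are precompact; in case ii) this follows from
\[
|\mc ZI|_{\mc H}^2=|sI|_{\mc H}^2+\gamma^2|\pd_sI|_{\mc H}^2-\gamma|I|_{\mc H}^2 .
\]
The scalar embedding $H^1(d\mu)\subset L^2(d\mu)$ on $(0,K_1)$ is compact, so a subsequence of $F_j$ converges strongly there. In case i) the numbers $r_j$ remain bounded, since otherwise all averages would tend to zero along a subsequence. We thus obtain a nonzero solution on the half-line of
\[
(\B+cz+\mc Z)F=0,\qquad e^{pz}F\in L^2(d\mu;\mc H),
\]
which satisfies the Neumann or Dirichlet condition weakly.

Let $H$ be the realization of $-\B-cz$ in $L^2(d\mu)$ with this boundary condition. If $(\B+cz+r)\phi=0$ with $r$ real, the Liouville--Green approximation shows that $z^\ka\phi$ is asymptotic to a combination of
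\[
z^{-1/4}\exp\big(\pm\tfrac{2i}{3c}(cz+r)^{3/2}\big).
\]
No nonzero solution is square integrable. Hence $H$ is in the limit point case at infinity, is self-adjoint, and has no eigenvalues. This excludes case i).

In case ii), $U(t,z):=e^{\gamma t^2/2}F(z,\gamma t)$ solves $i\pd_tU=HU$. Fix $\gamma_1\in(\gamma,2pc)$. After convolving in $t$ with a suitable test function, we may assume that $U\ne0$ and
\begin{equation}\label{growth}
\|e^{pz}\pd_t^jU(t)\|\le C_je^{\gamma_1t^2/2},\qquad j\ge0 .
\end{equation}
Then $U(t)=e^{-itH}U(0)$, and we normalize $\|U(t)\|=1$. Let $Y=(1+z^2)^{1/2}$. Since $Y$ is even and $\sN\bar\sD=0$, the virial identity has no boundary term:
\[
\frac{d^2}{dt^2}\int Y|U|^2d\mu=\int\big[4Y''|U_z|^2+(2cY'-\B^2Y)|U|^2\big]d\mu .
\]
Here $Y''>0$, and $2cY'-\B^2Y$ is bounded and tends to $2c$ at infinity.

The RAGE theorem \cite{RS} states that, if $H$ has no eigenvalues and $P$ is bounded with $P(H+i)^{-1}$ compact, then the time averages of $\|Pe^{-itH}U(0)\|^2$ tend to zero. Apply it to the characteristic functions of bounded intervals and integrate twice. We get $\int z|U(t)|^2d\mu\ge(c-o(1))t^2$ as $t\to\infty$. By Jensen's inequality, $\|e^{pz}U(t)\|\ge e^{(pc-o(1))t^2}$. This contradicts \eqref{growth}.
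\end{proof}

\subsection{Packets}

Given $x_0\in O$ and $\xi_0\in\R^n$, put
\[
\La:=\la+|\xi_0|,\qquad \Th:=\la+\La^{2/3}.
\]
A \emph{packet} at $(x_0,\xi_0)$ is a function $W$ supported in $\{y\le y_*\}$, with $W,W_y,\B W\in L^2(d\mu)$, whose Fourier transform in $x$ is supported in $\{|\xi-\xi_0|\le\la^{-1/4}\La\}$. Its traces are denoted by $\sD$ and $\sN$. Its \emph{tail} is
\[
\mc T:=\La^{10}\int_{|x-x_0|>2\la^{-2/5}}(|W|^2+|W_y|^2)d\mu .
\]

All estimates below are uniform in $(x_0,\xi_0)$ and $W$. The weights will involve some auxiliary parameters. Constants $C_*$ may depend on these, and constants $C$ may not. The symbol $o(1)$ refers to $\la\to\infty$ with the parameters fixed.

Suppose $\psi(y,x)$ is bounded together with all its $x$-derivatives, and let $v=e^\psi W$. Plancherel's theorem gives, for each $y$ and each multi-index $I$,
\begin{equation}\label{freq}
\|\pd_x^Iv-(i\xi_0)^Iv\|_{L^2_x}=o(\La^{|I|})\|v\|_{L^2_x}.
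\end{equation}
In particular, $E(v)\ge\frac13\La^2\|v\|^2$ for large $\la$.

The coefficients of the quadratic forms below are all $O(\La^6)$. At the cost of an error $C_*\mc T$, it therefore suffices to check pointwise inequalities between them for $|x-x_0|\le2\la^{-2/5}$. We do this without further comment.

Finally, fix a smooth function $\zeta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
\ph^\flat:=\ph-\ph_1\,y\,\zeta_0(\la y),\qquad L^\flat:=L_{\la\ph^\flat}.
\]
Note that $\la(\ph-\ph^\flat)$ is bounded and that $\pd_y\ph^\flat=0$ on $\Gamma$.

\section{Multiplier Inequalities}\label{S.mult}

We use weights of the form
\[
\Phi:=\la(\ph+\Psi),\qquad \Psi:=S-\ph_1y,\qquad S:=\ph_1(x)Y(y)+Z(y).
\]
Here $Y$ and $Z$ are smooth and even, and they vanish at $0$. With $\varpi:=(1+\Th y)^{-1/2}$, we assume that for $y\ge0$,
\begin{equation}\label{class}
|Y-y|+|Z|\le\frac{C_*}{\la},\qquad |Y'-1|+|Z'|\le C_*\varpi,\qquad |\B Y|+|\B Z|\le C_*\Th\varpi .
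\end{equation}
For a packet $W$, set $v:=e^{\Phi-\la\ph^\flat}W$. Then \eqref{freq} applies, and $v$ has the same traces as $W$. Up to factors $C_*$, the quantities $E(v)$ and $\|L_\Phi v\|$ are comparable to $E(W)$ and $\|L^\flat W\|$.

\subsection{A Preliminary Identity}

Write $L_\Phi=A-B$, where
\[
A:=L+g(\nabla\Phi,\nabla\Phi),\qquad B:=2\nabla^\alpha\Phi\,\pd_\alpha+L\Phi .
\]

\begin{proposition}
We have
\begin{multline}\label{identity}
\|L_\Phi v\|^2=\|Av\|^2+\|Bv\|^2+2\Re\big(\sN,\,2\la\sT\sD+(L\Phi)\sD\big)\\
+\int\Big[4\nabla^2\Phi(\nabla v,\nabla\bar v)+4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)|v|^2+g(\nabla L\Phi,\nabla|v|^2)\Big]d\mu .
\end{multline}
\end{proposition}

\begin{proof}
The operator $L$ is the $\mu$-divergence of the gradient, so
\[
-(Lv,Bv)=\int g(\nabla v,\nabla\overline{Bv})\,d\mu+(\sN,Bv|_{y=0}).
\]
The real part of the integrand is
\[
2\nabla^2\Phi(\nabla v,\nabla\bar v)+\tfrac12g(\nabla L\Phi,\nabla|v|^2)+\operatorname{div}_\mu\big(g(\nabla v,\nabla\bar v)\nabla\Phi\big).
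\]
For the other part of $A$, use $\Re(\bar vBv)=\operatorname{div}_\mu(|v|^2\nabla\Phi)$ and integrate by parts. The fluxes $y^a\Phi_y(|\pd v|^2+|v|^2)$ vanish at $y=0$, by \eqref{Volterra} and because $\Phi_y=O(y)$. For the same reason, $\Phi_yv_y$ vanishes there.
\end{proof}

\subsection{The Main Inequality}

Define
\begin{align*}
Q&:=\int\big[4S_{yy}(|v_y|^2+\Phi_y^2|v|^2)-(\B^2S)|v|^2\big]d\mu,\\
G&:=4\int\Psi_y\,\nabla^2y(\nabla v,\nabla\bar v)\,d\mu,\\
\mc I&:=\la|\Re(\sN,\sT\sD)|+\la\Th\|\sN\|\|\sD\| .
\end{align*}
The form $\nabla^2y(\nabla v,\nabla\bar v)=-\frac12\pd_yh^{ij}\pd_iv\,\pd_j\bar v$ involves only tangential derivatives.

\begin{proposition}\label{P.mult}
For large $\la$,
\begin{multline}\label{mult}
\tfrac12\|Av\|^2+\tfrac12\|Bv\|^2+\la\big(3c_0E(v)+Q+G\big)\\
\le\|L_\Phi v\|^2+C_*(\mc I+\mc T)+C_*\la\int_{y<C_*/\Th}(|v_y|^2+\Th^2|v|^2)d\mu .
\end{multline}
\end{proposition}

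\begin{proof}
Put $\mathsf k:=|v_y|+\Th|v|$, so that $\|\mathsf k\|^2\le CE(v)$. Call an error \emph{acceptable} if it is at most
\[
C_*\la\int\varpi\,\mathsf k\,(\mathsf k+|\pd_xv|)\,d\mu+o(\la)E(v)+C_*(\mc I+\mc T).
\]
The function $\varpi$ is as small as we wish for $y\ge C_*/\Th$. An acceptable error is therefore bounded by $c_0\la E(v)$ plus the last two terms of \eqref{mult}.

Since $\Psi$ and its $x$-derivatives are $O(\la^{-1})$, we have
\[
\nabla^2_{yy}\Psi=S_{yy},\qquad \nabla^2_{yi}\Psi=O(\varpi+\la^{-1}),\qquad \nabla^2_{ij}\Psi=\Psi_y\nabla^2_{ij}y+O(\la^{-1}),
\]
and $\nabla\Phi=\la\nabla\ph+\la\Psi_y\pd_y+O(1)$. Also, $L\Phi-\la\B S$ is $O(\la)$ in $C^1$, because $\pd_y(\ph-\ph_1y)$ vanishes on $\Gamma$. As $S$ is even,
\[
\int\pd_y\B S\;\pd_y|v|^2\,d\mu=-\int(\B^2S)|v|^2d\mu .
\]
The tangential derivatives of $\B S$ are $O(\Th\varpi)$. Up to acceptable errors, the right-hand side of \eqref{identity} is thus
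\[
\|Av\|^2+\|Bv\|^2+\la(Q+G)+4\la\int\big[\nabla^2\ph(\nabla v,\nabla\bar v)+\la^2\nabla^2\ph(\nabla\ph,\nabla\ph)|v|^2\big]d\mu .
\]

Apply \eqref{Finsler} with $\xi=\nabla v$ and $\tau=\la|v|$. This produces $4c_0\la E(v)$ and two further terms. Up to an acceptable error, the first is a constant times
\[
\la\int\big[g(\nabla v,\nabla\bar v)-g(\nabla\Phi,\nabla\Phi)|v|^2\big]d\mu=-\la\Re(Av,v)-\la\Re(\sN,\sD).
\]
It costs at most $\frac12\|Av\|^2$ and an acceptable error. The second is $C\la\|g(\nabla\ph,\nabla v)\|^2$. This is at most $C\la^{-1}\|Bv\|^2$ plus an acceptable error, since
\[
Bv=2\la g(\nabla\ph,\nabla v)+O(\la\varpi\mathsf k+|\pd_xv|+\la|v|).\qedhere
\]
\end{proof}

\section{The Carleman Estimates}\label{S.Carl}

We now prove the main result in its general form.

\begin{theorem}\label{T.general}
Let $(M,g)$ be a smooth Lorentzian manifold with timelike boundary $\Gamma$, and let $y$ be the distance to $\Gamma$ along normal geodesics. Under the hypotheses of Theorem \ref{T.main}, the estimate \eqref{Carleman} holds on $M$.
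\end{theorem}

We first treat a single packet, with and without observation.

\subsection{The Observed Boundary}

Here $\ph_1$ may have either sign or vanish.

\begin{lemma}\label{L.obs}
For large $\la$, every packet satisfies
\[
\la E(W)\lesssim\|L^\flat W\|^2+\la\|\sD\|_{(1-\ka)}^2+\la\|\sN\|_{(\ka)}^2+\mc T .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the weight.}
Since $4|\sigma|<3$, we can fix $\beta\in(\frac12,1)$ with
\[
c_\beta:=2+\beta-4|\sigma|/\beta>0 .
\]
We will choose $K$ large, then $m$ large, then $\ep$ small. Set
\[
\alpha:=|\ph_1(x_0)|+\la^{-1/3},\qquad \delta:=(\alpha\la+\La^{2/3})^{-1},\qquad \ell:=\ep/\Th,\qquad s:=y/\delta,
\]
\[
q_1:=\frac{\alpha\sqrt m}{\delta}\Big(\frac Ks\Big)^{1+\beta}\Big(\frac{1+K}{1+s}\Big)^m,\qquad q_2:=\frac{\alpha K}{\delta}\,s^{-1-\beta}(1+s)^{\beta-2}.
\]
Let $b_i(y):=\int_y^\infty q_i$, $q:=q_1+q_2$, $b:=b_1+b_2$, and $b_\ell:=b(\ell)$. Take a cutoff $\zeta$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and define
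\[
Y':=\zeta(y/\ell),\qquad Z':=-\zeta(y/\ell)\,b .
\]
We have $\alpha\la\delta\le1$, $C^{-1}\le\Th\delta\le C/\alpha$, and
\[
b_i\le yq_i/\beta,\qquad b\le C_{K,m}\alpha s^{-\beta},\qquad \int_0^\infty b\,dy\le C_{K,m}\alpha\delta .
\]
These bounds give \eqref{class}. They also give
\begin{equation}\label{small}
\la\ell(1+b_\ell)\le C_{K,m}\,\ep^{1-\beta}.
\end{equation}
For small $\ep$ we have $b_\ell\ge\alpha$ and $m\ell\le\delta$. On $[\ell/2,4\ell]$, both $b$ and $\ell q$ are then comparable to $b_\ell$, and $|b^{(j)}|\le Cb_\ell\ell^{-j}$ for $j\le3$. The constants are independent of the parameters. Put
\[
J:=\int_{y<2\ell}(\ell^{-1}|v_y|^2+\ell^{-3}|v|^2)d\mu,\qquad J':=\ell^{-3}\int_{2\ell<y<4\ell}|v|^2d\mu .
\]
For $y<\ell$ we have $|\ph_1|\le C\alpha$, $|\Phi_y|\le C/\ell$, and $\La^2\le\ell^{-3}$. This region therefore contributes at least $-Cb_\ell J$ to $Q+G$.

\smallskip
\emph{Step 2: a Hardy inequality.}
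For $y\ge\ell$ we have $S_y=\ph_1-b$, $S_{yy}=q$, $\Psi_y=-b$, and
\[
\B^2S=q''+\frac{2a}yq'-\frac{4\sigma}{y^2}q+\frac{4\sigma}{y^3}(\ph_1-b).
\]
Let $k_i:=\frac{a-1}{2y}+\frac{q_i'}{2q_i}$. Complete the squares $|v_y+k_iv|^2$ and integrate the cross terms by parts. The boundary terms at $y=\ell$ are $O(b_\ell J)$. Apart from them, the contribution of $\{y>\ell\}$ to $Q$ is the integral of
\[
\sum_i4q_i|v_y+k_iv|^2+\Big[\sum_iq_i\big(y^{-2}+(\log q_i)''\big)+\frac{4\sigma(b-\ph_1)}{y^3}+4q\Phi_y^2\Big]|v|^2 .
\]
Now $(\log q_1)''=(1+\beta)y^{-2}+m(y+\delta)^{-2}$ and $(\log q_2)''\ge(1+\beta)y^{-2}$. Using $b\le yq/\beta$, we see that the bracket is at least
\[
\mc G+4q\Phi_y^2-C\alpha y^{-3},\qquad \mc G:=\frac{c_\beta q}{y^2}+\frac{mq_1}{(y+\delta)^2}.
\]
By \eqref{freq}, the contribution of this region to $G$ is at least $-C\La^2\int_{y>\ell}b|v|^2d\mu$.

\smallskip
\emph{Step 3: absorption.}
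We claim that, for $y\ge\ell$,
\begin{equation}\label{absorb}
C(b\La^2+\alpha y^{-3})\le\tfrac12\mc G+4q\Phi_y^2+\tfrac13c_0\La^2 .
\end{equation}

First let $y\ge K\delta$. Then $b_1\le\alpha\sqrt m(1+K)/(m-1)$ and $b_2\le C\alpha/K$. So $b\le C\alpha/K$ for large $m$, which takes care of $b\La^2$. If $\alpha\la\le4\La^{2/3}$ or $y\ge\la^{-2/5}$, then $\alpha y^{-3}\le(CK^{-3}+o(1))\La^2$. In the remaining case, $|\ph_1(x_0)|\ge\frac34\alpha$ and $\alpha\la\delta\ge\frac45$. Then
\[
|\Phi_y|=\la\big|\ph_1(x_0)-b+O(\la^{-2/5})\big|\ge\tfrac12\alpha\la,
\]
and hence $q_2\Phi_y^2\ge C^{-1}K\alpha y^{-3}$. We fix $K$ so that \eqref{absorb} holds in all these cases.

Next let $y\le K\delta$. Since $\La^2\le\delta^{-3}$ and $b_1\le q_1(y+\delta)/(m-1)$, we have
\[
b_1\La^2\le\frac{(1+K)^3}{m-1}\,\frac{q_1}{(y+\delta)^2},\qquad b_2\La^2+\frac\alpha{y^3}\le\frac{CK^4\alpha}{y^3},\qquad \frac{q_1}{y^2}\ge\frac{\sqrt m\,\alpha}{y^3}.
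\]
Thus \eqref{absorb} holds for large $m$, which we now fix.

The last term of \eqref{mult} can also be absorbed. On $\ell\le y\le C_*/\Th$ we have $q_2\ge\alpha\Th/C_*$ and
\[
|v_y|^2+\Th^2|v|^2\le C_*(|v_y+k_2v|^2+y^{-2}|v|^2),
\]
while $\alpha\Th\ge\la^{2/3}\to\infty$. The part $y<\ell$ is $o(\la b_\ell J)$, because $b_\ell/\ell\ge\alpha\Th$. Keeping the contribution of $\mc G$ on $(2\ell,4\ell)$, we arrive at
\begin{equation}\label{step3}
\|Av\|^2+\la E(v)+\la b_\ell J'\le C\|L_\Phi v\|^2+C\la b_\ell J+C_*(\mc I+\mc T).
\end{equation}

\smallskip
\emph{Step 4: the inner layer.}
The symmetric operator $R(0)$, with domain $H^2(\R^n)$, has real coefficients. It therefore has a self-adjoint extension $R_0$. We have
\[
f:=(\B+R_0)v=Av-g(\nabla\Phi,\nabla\Phi)v-(R(y)-R(0))v .
\]
By \eqref{freq} and \eqref{small},
\[
\ell\int_{y<4\ell}|f|^2d\mu\le C\ell\|Av\|^2+C\ep_1(J+J'),\qquad \ep_1:=\big(C_{K,m}\ep^{1-\beta}\big)^4+\ep^6 .
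\]
Apply Lemma \ref{L.Bessel} in the variable $y/(2\ell)$, in a spectral representation of $R_0$. With $P:=(\ell^{-2}+|R_0|)^{1/2}$, this gives
\[
J\le\eta J'+C_\eta\big[\ell\|Av\|^2+\ep_1(J+J')+\|P^{1-\ka}\sD\|^2+\|P^\ka\sN\|^2\big].
\]
Choose $\eta$ small in terms of the constant $C$ in \eqref{step3}. Then choose $\ep$ so that $C_\eta\ep_1$ and $C_\eta\la\ell b_\ell$ are small. The terms with $J$, $J'$, and $Av$ on the right are absorbed.

Finally, $\|P^2F\|\le C_*\La^2\|F\|$ for $F=\sD,\sN$. By interpolation, $\|P^jF\|\le C_*\La^j\|F\|$ for real $j\in[0,2]$. For $\ka<0$ we use instead $P^\ka\le\Th^\ka$. Since also $\mc I\le C\la\|\sN\|_{(\ka)}\|\sD\|_{(1-\ka)}$, the lemma follows.
\end{proof}

\subsection{The Unobserved Boundary}

\begin{lemma}\label{L.unobs}
Suppose $\ph_1>0$ on $O$ and $y_*$ is small. For large $\la$, a packet with $\sD=0$ or with $a=1$ satisfies
\[
\la E(W)\lesssim\|L^\flat W\|^2+\mc T .
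\]
If $a<1$, every packet satisfies
\[
\la E(W)+\la\Th^{2-a}\|\sD\|^2\lesssim\|L^\flat W\|^2+\mc T+\la|\Re(\sN,\sT\sD)|+\la\Th^a\|\sN\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mc R$ denote the relevant right-hand side.

\smallskip
\emph{Step 1: the weight.}
Take
\[
\delta:=K/\Th,\qquad Y:=(y^2+\delta^2)^{1/2}-\delta,\qquad Z:=0 .
\]
Then \eqref{class} holds, and $Y''=\delta^{-1}(1+y^2/\delta^2)^{-3/2}$. Also $|\B^2Y|\le C\delta^{-2}Y''$. Since $y_*$ is small, $\Phi_y=\la(\ph_1Y'+O(y))\ge\la Y'/C$. Hence
\[
Q\ge C^{-1}\int Y''\big(|v_y|^2+\la^2Y'^2|v|^2\big)d\mu-C\delta^{-2}\int Y''|v|^2d\mu-C_*\mc T .
\]
If $\la\le\La^{2/3}$, the second term is at most $CK^{-3}E(v)$ in size, and $\Th^3\|v\|^2\le CE(v)$. If $\la\ge\La^{2/3}$, then $\la^2Y'^2\ge K/(8\delta^2)$ for $y\ge\delta/\sqrt K$. In that case \eqref{Poinc}, with $\ell=\delta/\sqrt K$, bounds the second term by $C/K$ times the first.

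Fix $K$ large. In both cases, $Q+c_0E(v)$ controls, up to the tail, the quantity
\[
\mc J:=\Th\int(1+\Th y)^{-3}(|v_y|^2+\Th^2|v|^2)d\mu .
\]
Thanks to the factor $\Th$, it absorbs the last term of \eqref{mult}. If $a<1$, then $\Th^{2-a}\|\sD\|^2\lesssim\mc J$ by \eqref{trace}. So in all cases $\mc I\le\eta\la\mc J+C_\eta\mc R$ for any $\eta>0$.

To estimate $G$, put $\mathfrak c:=-\La^{-2}\pd_yh^{ij}(0,x_0)\xi_{0i}\xi_{0j}$. Use \eqref{freq} and the bound $0\le1-Y'\lesssim(1+\Th y)^{-2}$. We obtain
\begin{equation}\label{first}
\|Bv\|^2+\la(E(v)+\mc J)\lesssim\mc R+(\max\{\mathfrak c,0\}+o(1))\,\la\La^2\int\frac{|v|^2}{(1+\Th y)^2}\,d\mu .
\end{equation}
It remains to show that $\la(E(v)+\mc J)\lesssim\mc R$.

\smallskip
\emph{Step 2: concentration.}
Suppose instead that $\mc R=o(\la(E(v)+\mc J))$ along a sequence of nonzero packets with $\la\to\infty$. Since $E(v)\ge\frac13\La^2\|v\|^2$, \eqref{first} implies that $\liminf\mathfrak c>0$ and that, for some fixed $K_1$,
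\begin{equation}\label{conc}
\la^{-1}\|Bv\|^2+E(v)+\mc J\lesssim\La^2\|v\|^2,\qquad \int_{y<K_1/\Th}|v|^2d\mu\gtrsim\|v\|^2 .
\end{equation}
In particular $\Th^3\|v\|^2\lesssim\mc J\lesssim\La^2\|v\|^2$. So, with $d:=\La^{-2/3}$, the numbers $\tau:=\la d$ are bounded. Pass to a subsequence along which
\[
x_0\to x_\infty,\quad \xi_0/\La\to\xi_\infty,\quad \tau\to\tau_\infty,\quad \mathfrak c\to c>0,\quad \tau\ph_1(x_0)\to p .
\]
Here $|\xi_\infty|=1$, since $\la=o(\La)$.

Use the variable $z=y/d$ and the measure $z^adz\,dx$, and normalize $\|v\|=1$. Put $V:=e^{\la\ph_0-\Phi}v$. On bounded $z$-intervals the exponent is bounded with all its $x$-derivatives, so \eqref{freq} applies to $V$. For $|x-x_0|\le2\la^{-2/5}$ the exponent is $-pz+O(K)+o(1)$, and the complementary region is negligible because $\mc T\le\mc R$. By \eqref{conc},
\begin{equation}\label{bounds}
\int_{z<K_1}|V|^2\gtrsim1,\qquad \limsup\int_{z<K_2}\big(e^{2pz}|V|^2+(1+z)^{-3}|V_z|^2\big)\lesssim1,
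\end{equation}
with constants independent of $K_2$. The squared norm of the rescaled Neumann trace is comparable to $\Th^a\|\sN\|^2/(\La^2\|v\|^2)$ in the original variables. It therefore tends to zero, unless we are in the case $\sD=0$.

Next, expand $d^2L_{\la\ph_0}V=d^2e^{\la\ph_0-\Phi}L_\Phi v$ in powers of $y=dz$. The right-hand side is $o(\tau^{1/2})$. By \eqref{freq}, $d^2(R(y)-R(0))V=czV+o(1)$. Freezing the other coefficients at $y=0$ costs $O(\la d^3\La+\tau^2d)=o(1)$. Thus, in $L^2$ on bounded $z$-intervals,
\begin{equation}\label{model}
(\B+cz+\sr+i\st)V=o(1),
\end{equation}
where
\[
\sr:=d^2R(0)+\tau^2h(\nabla\ph_0,\nabla\ph_0),\qquad \st:=2i\la d^2\big(\sT+\tfrac12\operatorname{div}\sT\big).
\]
Multiply these two operators on both sides by $\Pi(-i\pd_x/\La)$, where $\Pi\in C_c^\infty$ is real and equals $1$ on $\{|\xi|\le4\}$. This changes their action on $V$ by $O(\La^{-\infty})$, and it makes them bounded and self-adjoint. We keep the same names.

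\smallskip
\emph{Step 3: the case $\tau_\infty=0$.}
By \eqref{conc}, $d^2\|Bv\|\lesssim\tau^{1/2}$. On bounded $z$-intervals,
\[
d^2Bv=2\la d^2\sT v+O(\tau)(|v_z|+|v|)+o(1).
\]
Hence $\st V\to0$, and \eqref{model} becomes $(\B+cz+\sr)V=o(1)$. Apply case i) of Lemma \ref{L.Airy} in a spectral representation of $\sr$. For small $\eta$, this contradicts \eqref{bounds}.

\smallskip
\emph{Step 4: the case $\tau_\infty>0$.}
We use the semiclassical calculus \cite{Zwo} with parameter $\La^{-1}$. The operators $\La^{-2/3}\sr$ and $\tau^{-1}\La^{-1/3}\st$ have symbols that are bounded with all derivatives. Near $\xi_\infty$ these symbols converge to $-h(\xi,\xi)$ and $-2h(d\ph_0,\xi)$, respectively.

Pair \eqref{model} with $\zeta(z)V$, where $\zeta\ge0$ is a cutoff equal to $1$ on $[0,K_1]$. The term $(\B V,\zeta V)$ is bounded, by \eqref{bounds} and the information on the traces. Taking real and imaginary parts, we see that $(\sr V,\zeta V)$ and $(\st V,\zeta V)$ are bounded. Consequently
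\[
h(\xi_\infty,\xi_\infty)=h(d\ph_0,\xi_\infty)=0\quad\text{at }x_\infty .
\]
So \eqref{pc} applies to $(\xi_\infty,0)$. Writing $\nabla_\Gamma^2$ for the Hessian of the boundary metric, it reads
\[
\nabla_\Gamma^2\ph_0(\xi_\infty,\xi_\infty)+\tfrac12c\,\ph_1(x_\infty)>0 .
\]
The commutator $\sg:=i[\sr,\st]$ is uniformly bounded. Near $\xi_\infty$ its principal symbol is
\[
2\tau\{h(\xi,\xi),h(d\ph_0,\xi)\}=4\tau\nabla_\Gamma^2\ph_0(\xi,\xi).
\]
Therefore
\[
\|[\sg,\st]\|\to0,\qquad(\sg-\gamma_0)V\to0,\qquad \gamma_0:=4\tau_\infty\nabla_\Gamma^2\ph_0(\xi_\infty,\xi_\infty)>-2pc .
\]

Choose $\gamma$ with $\max\{0,-\gamma_0\}<\gamma<2pc$, and set
\[
\varsigma:=\gamma+\gamma_0>0,\qquad \phi(s):=(\pi\varsigma)^{-1/4}e^{-s^2/2\varsigma}.
\]
Then $\st\,\phi(\st-s)=(s+\varsigma\pd_s)\phi(\st-s)$. The formula
\[
[e^{ik\st},\sr]=-\int_0^ke^{ik'\st}\,\sg\,e^{i(k-k')\st}\,dk'
\]
yields
\[
\|[e^{ik\st},\sr]V+\gamma_0ke^{ik\st}V\|\le|k|\,\|(\sg-\gamma_0)V\|+k^2\|[\sg,\st]\|\,\|V\| .
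\]
By Fourier inversion for $\phi$ and Plancherel's theorem in $s$, it follows that
\[
\phi(\st-s)\,\sr V=(\sr-i\gamma_0\pd_s)\phi(\st-s)V+o(1)
\]
in $L^2$ of $(z,s,x)$, on bounded $z$-intervals. Combining the two relations, we get
\[
\phi(\st-s)(\sr+i\st)V=\big(\sr+i(s+\gamma\pd_s)\big)\phi(\st-s)V+o(1).
\]
The map $V\mapsto F:=e^{-is\sr/\gamma}\phi(\st-s)V$ is an isometry from $L^2_x$ into $L^2_{s,x}$, and it does not depend on $z$. It turns \eqref{model} into
\[
\big(\B+cz+i(s+\gamma\pd_s)\big)F=o(1).
\]
Apply case ii) of Lemma \ref{L.Airy} for almost every $x$ and integrate. For small $\eta$, this again contradicts \eqref{bounds}.
\end{proof}

\subsection{Completion of the Proof}

Take a finite partition of unity on $\mc K$ whose members are independent of $y$ near $\Gamma$. Their commutators with $\Box_\rho$ are bounded by $C(|Du|+|u|)$, and multiplication by them preserves \eqref{BC}. It is therefore enough to prove \eqref{Carleman} for $u$ supported near one point.

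At an interior point this is the classical estimate \cite[Chapter 28]{Hor}. It also follows from \eqref{Finsler} and \eqref{identity} with $\Phi=\la\ph$, after mollification. At a boundary point we may replace $\Box_\rho$ by $L$, since first-order terms are absorbed. Put $U:=e^{\la\ph^\flat}\rho^{-\ka}u$. Its traces are $e^{\la\ph}\mc D_\ka u$ and $e^{\la\ph}\mc N_\ka u$. We must bound $\la E(U)$ by $\|L^\flat U\|^2$ and, if the point lies in $\Gamma_0$, the trace terms.

Choose smooth partitions $\sum_k\chi_k(x)^2=1$ and $\sum_j\pi_j(\xi)^2=1$, with bounded overlap and the natural derivative bounds. The $\chi_k$ are supported in balls of radius $\la^{-2/5}$. The $\pi_j$ are supported in balls $\{|\xi-\xi_j|\le\la^{-1/4}\La_j\}$, where $\La_j=\la+|\xi_j|$. Set
\[
W_{kj}:=\pi_j(-i\pd_x)(\chi_kU),\qquad\text{so that}\quad\sum_{k,j}E(W_{kj})\simeq E(U).
\]
We have
\begin{equation}\label{Lip}
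\Big(\sum_j|\pi_j(\xi)-\pi_j(\xi')|^2\Big)^{1/2}\lesssim\frac{\la^{1/4}|\xi-\xi'|}{\la+|\xi'|}.
\end{equation}

The operator $\B$ commutes with both partitions. The difference $L^\flat-\B$ is a combination of $\pd_x^2$, $\la\pd_x$, $\la\pd_y$, and $\la^2$. Its coefficients are constant for large $x$ and are uniformly bounded with all their $x$-derivatives. The commutator of $\pi_j$ with such a coefficient $e$ has Fourier kernel $\hat e(\xi-\xi')(\pi_j(\xi)-\pi_j(\xi'))$. Hence \eqref{Lip}, Young's inequality, and the product rule for $\chi_k$ give
\[
\sum_{k,j}\|L^\flat W_{kj}\|^2\lesssim\|L^\flat U\|^2+(\la^{4/5}+\la^{1/2})E(U).
\]
In particular, each $W_{kj}$ is a packet. The convolution kernel of $\pi_j$ decays rapidly on the scale $\la^{1/4}/\La_j\le\La_j^{-7/20}\la^{-2/5}$. So the tails sum to $O(E(U))$. All these errors are $o(\la)E(U)$.

Near a point of $\Gamma_0$, sum the estimates of Lemma \ref{L.obs}. The trace terms add up because
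\[
\sum_{k,j}\|\pi_j\chi_kF\|_{(s)}^2\lesssim\|F\|_{(s)}^2 .
\]
Indeed, $\|\cdot\|_{(s)}$ is equivalent to a Sobolev norm with large parameter $\la$ or $\la^{3/2}$. The map $F\mapsto(\chi_kF)_k$ is uniformly bounded for such norms, by the product rule, duality, and interpolation.

Near a point outside $\Gamma_0$ we have $\ph_1>0$, so Lemma \ref{L.unobs} applies. In the Dirichlet case, or if $a=1$, we simply sum. In the Robin case, let $\sD_k\in L^2$ be the Dirichlet trace of $\chi_kU$. Then
\[
\sN_{kj}=\theta\sD_{kj}+e_{kj},\qquad e_{kj}:=[\pi_j,\theta]\sD_k,\qquad \sum_j\La_j^2\|e_{kj}\|^2\lesssim\la^{1/2}\|\sD_k\|^2,
\]
again by \eqref{Lip}. Since $\theta$ is real, integration by parts gives $|\Re(\theta\sD_{kj},\sT\sD_{kj})|\lesssim\|\sD_{kj}\|^2$. The boundary terms on the right in Lemma \ref{L.unobs} are thus at most
\[
C\la(1+\Th_j^a)\|\sD_{kj}\|^2+C\la\La_j^2\|e_{kj}\|^2 .
\]
As $a<1$, the first term is absorbed by $\la\Th_j^{2-a}\|\sD_{kj}\|^2$ for each packet. The second is absorbed after summation, because $\Th_j^{2-a}\ge\la$. This proves Theorem \ref{T.general}, and with it Theorem \ref{T.main}.\qed

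\section{Observability}\label{S.obs}

We return to $M=\R\times\bar\Omega$, with $x$ denoting the spatial variable.

\subsection{Preliminary Estimates}

The spatial part of $-\Box_\rho$, under \eqref{BC}, is the self-adjoint operator associated with the closed semibounded form
\[
\int_\Omega|D_xu|^2+\int_{\pd\Omega}\theta|\mc D_\ka u|^2 .
\]
In the Dirichlet case the form is restricted to $\{\mc D_\ka u=0\}$. There Hardy's inequality gives $\|u/y\|_{L^2}\lesssim\|D_xu\|_{L^2}+\|u\|_{L^2}$, since $a<1$.

Finite-energy solutions are continuous in time with values in the form domain and $C^1$ with values in $L^2$. For solutions of \eqref{wave}, Duhamel's formula and Gr\"onwall's inequality yield
\begin{equation}\label{energy}
E_1[u](t)\simeq E_1[u](0),\qquad|t|<T .
\end{equation}

\subsection{Proof of Theorem \ref{T.obs}}

To remove the critical point of the weight, we add two Carleman estimates, a known device also used in \cite{JS}. Choose distinct points $x_1,x_2\notin\pd\Omega$ so close to $x_*$ that the hypotheses hold for both. Choose $c\in(0,1)$ with $cT^2>\max_{\bar\Omega}|x-x_i|^2$ for $i=1,2$, and set
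\[
f_i:=|x-x_i|^2-ct^2,\qquad \ph^i:=e^{\gamma f_i}.
\]
The Hessian of $f_i$ is positive on nonzero null vectors. After rescaling $\tau$, condition \eqref{pc} for $\ph^i$ is the condition for $f_i$ with the extra term $\gamma\tau^2g(\nabla f_i,\nabla f_i)^2$. Where this term vanishes, $\xi$ and $\tau\nabla f_i$ are both null. By compactness, $\ph^i$ is strongly pseudoconvex on any given compact set avoiding $(0,x_i)$, once $\gamma$ is large.

Let $B_i$ be small disjoint spacetime balls about $(0,x_i)$, away from $\Gamma$, on which $f_i\le f_{3-i}$. Let $\zeta_i$ vanish near $(0,x_i)$ and equal $1$ outside $B_i$. Fix $\ep>0$ and $0<t_0<t_1<T$ such that $f_i\ge-\ep$ for $|t|\le t_0$ and $f_i\le-2\ep$ for $|t|\ge t_1$. Let $\zeta\in C_c^\infty(-T,T)$ equal $1$ on $[-t_1,t_1]$.

Apply Theorem \ref{T.main} to $\zeta\zeta_iu$, with weight $\ph^i$ and with $\chi$ supported in $(-T,T)\times\omega$. Add the two estimates. The terms with $X$ and $V$ are absorbed for large $\la$, using Hardy's inequality in the Dirichlet case. The commutator with $\zeta_i$ is supported in $B_i$, where the other estimate absorbs it. We obtain
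\[
\exp(2\la e^{-\gamma\ep})\int_{-t_0}^{t_0}E_1[u]\,dt\lesssim\exp(2\la e^{-2\gamma\ep})\int_{-T}^TE_1[u]\,dt+C_\la\,\mc O,
\]
where $\mc O$ is the squared boundary norm in the theorem. In the Robin case we have used $\mc N_\ka u=\theta\mc D_\ka u$ and $\|\cdot\|_{(\ka)}\lesssim\|\cdot\|_{(1-\ka)}$. By \eqref{energy}, the theorem follows on fixing $\la$ large.\qed

\subsection{Sharpness}

\begin{proposition}\label{P.sharp}
Let $\Omega$ be the unit ball, $n\ge2$, and let $\rho$ be radial and equal to $y$ near $\pd\Omega$.
\begin{enumerate}[i)]
\item Neither Sobolev order in Theorem \ref{T.obs} can be lowered, for any $T$, even if $\omega=\pd\Omega$ and $X=V=\theta=0$. Hence the orders in \eqref{Carleman} cannot be lowered, even if the boundary terms are given arbitrary $\la$-dependent constants. For $\ka=\frac12$, this refers only to $\mc D_\ka u$.
\item For $\ka\le-\frac12$, Theorem \ref{T.main} fails, even for functions vanishing near $\Gamma$.
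\end{enumerate}
\end{proposition}

\begin{proof}
Consider solutions $u=e^{i\La t}\rho^\ka w(y)\mc Y_k$, where $\mc Y_k$ is a normalized spherical harmonic of degree $k$ and $\|u(0)\|_{L^2}=1$. Then $E_1[u]\simeq\La^2$ for large $\La$. The $H^s$-norms of the traces are $O(\La^s|\sD|)$ and $O(\La^s|\sN|)$. Near the boundary, with $r=1-y$,
\[
\B w-\frac{n-1}rw_y+\Big(\La^2-\frac{k(k+n-2)}{r^2}\Big)w=0 .
\]
Suppose the last coefficient is $O(\ell^{-2})$ on $(0,\ell)$. Then the Volterra equation shows that, on $(0,c_1\ell]$ with $c_1$ small,
\begin{equation}\label{near}
|w|\simeq|\sD|\quad\text{(Neumann)},\qquad|w|\simeq|\sN|y^{1-a}\quad\text{(Dirichlet)}.
\end{equation}

First take $k=0$, $\La\to\infty$, and $\ell=1/\La$. The function $U=y^\ka r^{(n-1)/2}w$ solves $U''+(\La^2+O(y^{-2}))U=0$. By Gr\"onwall's inequality, $|U|^2+\La^{-2}|U'|^2$ has comparable values from $y=c_1\ell$ up to a fixed positive $y$. The normalization makes it bounded there. Then \eqref{near} gives $|\sD|\lesssim\La^\ka$ in the Neumann case and $|\sN|\lesssim\La^{1-\ka}$ in the Dirichlet case. Observability in $H^s$ thus requires $s\ge1-\ka$ and $s\ge\ka$, respectively.

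Next take the lowest Dirichlet mode of degree $k\to\infty$, and let $\ell=k^{-2/3}$. A test function supported in $(\ell,2\ell)$ shows that
\[
0\le\La^2-k(k+n-2)\lesssim\ell^{-2}.
\]
So \eqref{near} applies, and the normalization gives $|\sN|^2\ell^{3-a}\lesssim1$. That is, $|\sN|\lesssim\La^{1-2\ka/3}$, which forces $s\ge2\ka/3$. Since an improvement of \eqref{Carleman} would carry over to Theorem \ref{T.obs}, this proves i).

For ii), let $a\le-1$ and take an eigenmode of the Friedrichs realization. It satisfies $w=O(y^{1-a})$ and $w_y=O(y^{-a})$. Logarithmic cutoffs $\zeta_j(y)\to1$, vanishing near $y=0$, can be chosen with
\[
\int\big(|\zeta_j'|^2+y^2|\zeta_j''|^2\big)y^{-a}\,dy\to0 .
\]
Then $\zeta_ju$, $D(\zeta_ju)$, and $\Box_\rho(\zeta_ju)$ converge in $L^2$ to $u$, $Du$, and $0$ on bounded time intervals. Suppose \eqref{Carleman} held for functions vanishing near $\Gamma$. It would then hold without boundary terms for the cutoffs of $u$ used in the proof of Theorem \ref{T.obs}. That proof would give $u=0$, a contradiction.
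\end{proof}

\begin{thebibliography}{99}

\bibitem{ESV} A. Enciso, A. Shao, and B. Vergara, \emph{Carleman estimates with sharp weights and boundary observability for wave operators with critically singular potentials}, J. Eur. Math. Soc. 23 (2021), 3459--3495.

\bibitem{Fin} P. Finsler, \emph{\"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. 9 (1936/37), 188--192.

\bibitem{Gue} M. Gueye, \emph{Exact boundary controllability of 1-D parabolic and hyperbolic degenerate equations}, SIAM J. Control Optim. 52 (2014), 2037--2054.

\bibitem{HS} G. Holzegel and A. Shao, \emph{Unique continuation from infinity in asymptotically anti-de Sitter spacetimes}, Comm. Math. Phys. 347 (2016), 723--775.

\bibitem{HKT} M. V. de Hoop, A. Kykk\"anen, and E. Tr\'elat, \emph{Boundary observability for gas giant metrics}, arXiv:2605.11620.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

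\bibitem{JS} V. K. Jena and A. Shao, \emph{Observability for wave equations with critically singular potentials}, arXiv:2608.28132.

\bibitem{LTZ} I. Lasiecka, R. Triggiani, and X. Zhang, \emph{Nonconservative wave equations with unobserved Neumann B.C.: global uniqueness and observability in one shot}, Contemp. Math. 268 (2000), 227--325.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{Tat1} D. Tataru, \emph{Carleman estimates and unique continuation for solutions to boundary value problems}, J. Math. Pures Appl. 75 (1996), 367--408.

\bibitem{Tat2} D. Tataru, \emph{On the regularity of boundary traces for the wave equation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 26 (1998), 185--206.

\bibitem{War} C. M. Warnick, \emph{The massive wave equation in asymptotically AdS spacetimes}, Comm. Math. Phys. 321 (2013), 85--111.

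\bibitem{Wei} L. Wei, \emph{Sharp observation time for wave equations with an inverse-square boundary potential}, arXiv:2610.39475.

\bibitem{Zwo} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
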